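# Almost-zero-energy states in rotating trapped Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex array in an axially symmetric trap has two exact zero modes. We prove that a large array also has an unbounded number of quasiparticle modes whose frequencies vanish on the scale of the hydrodynamic Tkachenko frequency, whether or not the trap is symmetric. For ground states of the three-dimensional Gross–Pitaevskii energy in a harmonic trap, we bound the $q$th Bogoliubov frequency by the least of a cubic, a quadratic and a linear dispersion law at wavenumber $\sqrt q/R$, where $R$ is the cloud radius. The bound is uniform from a multiple of the critical frequency for the first vortex up to the centrifugal limit, and it assumes no lattice. At fixed rotation it gives $\omega_q=O(q^{3/2}R^{-2}\ln R)$, whereas the Tkachenko frequency is of order $R^{-1}$.

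## 1. Introduction

Excitations of zero energy usually signal a broken continuous symmetry [1]. In non-relativistic matter their number need not equal the number of broken generators, and vortex lattices are a standard example [2]. A trap removes translation invariance, so symmetry alone says little about the low-energy spectrum of a trapped lattice.

Simula [3] computed the Bogoliubov spectra of three-dimensional rotating condensates with up to nineteen vortices. He found that the lowest Tkachenko frequency has a minimum, absent from continuum hydrodynamics, and that it vanishes for seven vortices. He left open the low-lying dispersion and the robustness of this zero mode. The mode is now understood to be the Nambu–Goldstone mode of rotations. It is exact for every non-axisymmetric state in a symmetric trap [4, 5], and a deformation of the trap generally gives it a finite frequency [6]. Symmetry thus accounts for two zero modes.

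For the rest of the spectrum there are continuum theories, which start from a lattice with a given shear modulus. Tkachenko's waves [7], observed in [8], disperse linearly in a stiff fluid and quadratically in a compressible one [9–11]. The closest work to ours is that of Anglin and Crescimanno [12]. By a formal multiple-scale expansion about a planar triangular lattice in a round trap, they predicted that the density gradient makes the lowest non-axisymmetric modes much slower still, of order $\hbar/mR^2$. On the rigorous side, Di Fratta and Slastikov [13] proved crystallization in two dimensions near the centrifugal limit, and showed that small divergence-free displacements are invisible at the energy precision they use. That result is static. We know of no earlier proof that the Gross–Pitaevskii equation has a Tkachenko branch in a trap, or the slow branch of [12].

Here we bound the entire low-lying spectrum from above, directly in the three-dimensional Gross–Pitaevskii theory. The bound contains the scale predicted in [12], up to a logarithm, and counts the modes. It covers elliptical traps, bent or disordered vortex lines, and the lowest Landau level regime.

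## 2. Model

We set $\hbar$, the atomic mass and the trap frequency $\omega_x$ equal to one. The trap $V=\frac12(x^2+\omega_y^2y^2+\lambda^2z^2)$, with $\omega_y\ge1$, rotates about the $z$-axis at frequency $0<\Omega<1$. The coupling $g\ge1$ includes the atom number. With $A=\Omega(-y,x,0)$ and $D=\nabla-iA$,

$$
h=-\tfrac12\nabla^2+V-\Omega L_z=-\tfrac12D^2+W,\qquad W=U+\tfrac12\lambda^2z^2,\qquad U=\tfrac12(1-\Omega^2)(x^2+\kappa^2y^2).
$$

Here $\kappa^2=(\omega_y^2-\Omega^2)/(1-\Omega^2)$, so $\kappa\ge1$ is the aspect ratio of the cloud in the plane. We have $[D_1,D_2]=-2i\Omega$, while $D_3$ commutes with $D_1$ and $D_2$. The energy is

$$
E[\phi]=\langle\phi,h\phi\rangle+\frac g2\int|\phi|^4,
$$

and $E_{\min}$ is its minimum at $\|\phi\|=1$.

A normalized stationary state solves $(h+g\rho-\mu)\phi=0$, where $\rho=|\phi|^2$. It is smooth and decays rapidly with all its derivatives. The coefficient of $t^2$ in $E[\phi+tw]-\mu\|\phi+tw\|^2$ is

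$$
Q(w)=\langle w,(h+g\rho-\mu)w\rangle+2g\int(\operatorname{Re}\bar\phi w)^2. \tag{1}
$$

The state is *stable* if $Q(w)\ge0$ for all $w\perp\phi$. Since $Q(w+it\phi)=Q(w)$ for real $t$, the inequality then holds whenever $\operatorname{Re}\langle\phi,w\rangle=0$.

We use the number-conserving Bogoliubov–de Gennes operator [14], which has the same nonzero eigenvalues as the usual one. It is $\sigma_3\mathcal H$, where $\sigma_3=\operatorname{diag}(1,-1)$ and $\mathcal H$ is the compression of

$$
\begin{pmatrix}h+2g\rho-\mu&g\phi^2\\ g\bar\phi^2&\bar h+2g\rho-\mu\end{pmatrix}
$$

to $\phi^\perp\oplus\bar\phi^\perp$. For $a,b\perp\phi$ and $\xi=(b-ia,\ \bar b-i\bar a)$,

$$
\langle\xi,\mathcal H\xi\rangle=2Q(a)+2Q(b),\qquad \langle\xi,\sigma_3\xi\rangle=4\sigma(b,a),\qquad \sigma(b,a):=\operatorname{Im}\langle b,a\rangle. \tag{2}
$$

Thus $\mathcal H\ge0$ for a stable state.

For $\epsilon>0$, the inverse of $\sigma_3(\mathcal H+\epsilon)$ is compact and self-adjoint in the inner product $\langle\cdot,(\mathcal H+\epsilon)\cdot\rangle$. Its eigenvalues come in opposite pairs, by particle–hole symmetry. The operator $\sigma_3\mathcal H$ is a bounded perturbation of a self-adjoint operator with compact resolvent. The eigenvalues of $\sigma_3(\mathcal H+\epsilon)$ therefore converge to its eigenvalues, with algebraic multiplicity, as $\epsilon\to0$ [15, Ch. IV]. We list the limits as $\pm\omega_2,\pm\omega_3,\dots$, with $0\le\omega_2\le\omega_3\le\cdots$. As in [3], $\omega_1=0$ denotes the condensate mode.

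All the scales we need are explicit functions of $g$ and $\Omega$. Define $s>0$ and $R$ by

$$
s^4\sqrt{1+s^2}=g(1-\Omega^2),\qquad R=\frac{s}{\sqrt{1-\Omega^2}}.
$$

Then $R\ge s$ and $g=s^2R^2\sqrt{1+s^2}$. Up to constants, $s$ is the speed of sound and $R$ is the cloud radius. We also put

$$
N_v=\Omega R^2,\qquad G=\Omega\ln(1+s^2/\Omega),\qquad \Lambda=\ln(2+s^2/\Omega).
$$

Here $N_v$ is Feynman's estimate of the number of vortices.

Fix $M\ge0$. We call a stable stationary state *admissible* if $E[\phi]\le E_{\min}+MG$. Every ground state is admissible. Constants, including those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $\lambda$, $M$ and an upper bound for $\kappa$.

## 3. Results

### 3.1 The bound on the spectrum

**Theorem.** *There are constants $c,C>0$ such that, for every admissible state and every integer $q$ with $1\le q\le cN_v/\Lambda$,*

$$
\omega_q\le C\min\{\varpi_1,\varpi_2,\varpi_3\}, \tag{3}
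$$

*where, with $k=\sqrt q/R$,*

$$
\varpi_1=\frac{GRk^3}{\Omega},\qquad \varpi_2=\frac{s\sqrt G\,k^2}{\Omega},\qquad \varpi_3=\sqrt G\,k.
$$

The condition on $q$ reads $\Omega\ge q\Lambda/(cR^2)$. For fixed $q$ and slow rotation, this is a constant multiple of the critical frequency for the first vortex, which is of order $R^{-2}\ln R$ [16].

The laws $\varpi_2$ and $\varpi_3$ are the soft and stiff limits of Baym's dispersion [9], with $G$ in place of the shear modulus per particle. That modulus is of order $\min(\Omega,s^2)$, and $G$ exceeds this by at most a factor of order $\Lambda$. The law

$$
\varpi_1=q^{3/2}R^{-2}\ln(1+s^2/\Omega)
$$

is the slow branch.

**Corollary.** *For admissible states the following hold.*

*(a) If $g\ge2$ and $Cq\,g^{-2/5}\ln g\le\Omega<1$, then $\omega_q\le Cq^{3/2}g^{-2/5}\ln g$.*

*(b) Fix the trap, $\Omega$ and $\gamma>0$. As $g\to\infty$, at least $c'N_v^{1/3}(\ln N_v)^{-2/3}$ frequencies lie below $\gamma/R$, with $c'>0$ independent of $g$.*

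*(c) If $s\le1$ and $1\le q\le cN_v$, then $\omega_q\le Cq(1-\Omega)$.*

*Proof.* We have $s\le g^{1/5}$ and $R^2\ge g^{2/5}/\sqrt2$. In (a), $\Lambda\lesssim\ln g$, so the Theorem applies and $\varpi_1$ gives the claim. In (b), $N_v\asymp R^2$ and $\varpi_1\asymp q^{3/2}R^{-2}\ln R$. In (c), $R$ is large, so $\Omega\ge\frac12$ and $\Lambda\le\ln4$. Since $G\le s^2$, we get $\varpi_2\le q(1-\Omega^2)/\Omega$. ∎

At fixed $\Omega$, Baym's dispersion at $k\asymp1/R$ is of order $1/R$. By (b), the number of modes below any fixed fraction of that frequency diverges.

The proof of the Theorem treats $s\ge s_0$ and $s\le s_0$ separately, where $s_0$ is a large constant. Estimates in the first case do not depend on $s_0$, and those in the second may. The constant $c$ is chosen last. Throughout,

$$
kR\ge1,\qquad k^2\le c\,\Omega/\Lambda,\qquad R^2\ge N_v\ge c^{-1}\ln2. \tag{4}
$$

### 3.2 Counting modes

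We start with a version of the min–max principle.

**Lemma 1.** *Let $\phi$ be stable. Let $a,b$ be real-linear maps from $\mathbb R^n$ into the form domain of $h$ such that, for some $\alpha,\beta,\varsigma>0$ and all $\mathbf t\in\mathbb R^n$,*

$$
Q(a(\mathbf t))\le\alpha|\mathbf t|^2,\qquad Q(b(\mathbf t))\le\beta|\mathbf t|^2,\qquad \sigma(b(\mathbf t),a(\mathbf t))\ge\varsigma|\mathbf t|^2 .
$$

*Then $\omega_q\le2\sqrt{\alpha\beta}/\varsigma$ for $q\le n/2-1$.*

*Proof.* Scaling $a$ and $b$ by reciprocal factors, we may assume $\alpha=\beta$. Restrict to the subspace where $a(\mathbf t),b(\mathbf t)\perp\phi$, which has dimension $n'\ge n-4$. Define $\xi(\mathbf t)$ as in (2) and extend it complex-linearly to $\mathbf z\in\mathbb C^{n'}$. Since $\mathcal H\ge0$, the triangle inequality gives $\langle\xi,\mathcal H\xi\rangle\le8\alpha|\mathbf z|^2$.

The Hermitian form $\langle\xi,\sigma_3\xi\rangle$ has matrix $\Gamma+i\Sigma$, with $\Gamma$ real symmetric and $\Sigma$ real antisymmetric. By (2), $\Gamma\ge4\varsigma$. The spectrum of $i\Sigma$ is symmetric about zero, so $i\Sigma\ge0$ on a subspace of dimension $d\ge n'/2$. On that subspace,

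$$
\langle\xi,(\mathcal H+\epsilon)\xi\rangle\le\big(2\alpha/\varsigma+O(\epsilon)\big)\langle\xi,\sigma_3\xi\rangle .
$$

Apply the Courant–Fischer principle to $(\mathcal H+\epsilon)^{-1}\sigma_3$ in the inner product of Section 2. It gives $d$ eigenvalues of $\sigma_3(\mathcal H+\epsilon)$ in $(0,2\alpha/\varsigma+O(\epsilon)]$. Letting $\epsilon\to0$ yields $\omega_{d+1}\le2\alpha/\varsigma$. ∎

### 3.3 Energy estimates

For real $\nu$, let $\rho_\nu=(\nu-W)_+/g$ be the Thomas–Fermi density, and define

$$
e_\nu=\frac g2(\rho-\rho_\nu)^2+(W-\nu)_+\rho=(W-\nu)\rho+\frac g2\rho^2+\frac g2\rho_\nu^2 .
$$

Put $\mu_0=\Omega+\lambda/2$, so that $h\ge\mu_0$.

When $s\ge1$ we shall use

$$
g\asymp s^3R^2,\qquad s^{-2}\lesssim\Omega\lesssim G\asymp\Omega\Lambda,\qquad G\le\ln(1+s^2). \tag{5}
$$

The bound on $s^{-2}$ is clear for $\Omega\ge\frac12$. For $\Omega<\frac12$ it follows from $\Omega s^2\ge\frac34N_v$.

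**Lemma 2.** *Let $\phi$ be admissible and assume (4).*

*(a) If $s\ge s_0$, then $\mu\asymp s^2$ and $\|D\phi\|^2+\int e_\mu\lesssim G$.*

*(b) If $s\le s_0$, then $\Omega\ge\frac12$, $G\asymp s^2$, $\mu_0\le\mu\lesssim1$, and*

$$
\langle\phi,(h-\mu_0)\phi\rangle+g\|\phi\|_4^4\lesssim s^2 .
$$

*Proof.* We use vortex-lattice trial states of a standard kind; compare [17]. Let $\vartheta(x,y)$ be Abrikosov's theta function for the square lattice. It solves $-\frac12D_\perp^2\vartheta=\Omega\vartheta$, where $D_\perp=(D_1,D_2)$. The functions $|\vartheta|$ and $|D\vartheta|$ are periodic, and there is one simple zero in each cell of area $\pi/\Omega$. We normalize $\max|\vartheta|=1$. The dependence on $\Omega$ is a dilation.

(a) Choose $\mu_*$ so that $\rho_*=\rho_{\mu_*}$ has unit mass. By (5), $\mu_*\asymp s^2$. The Thomas–Fermi energy is

$$
E_*=\int\Big(W\rho_*+\frac g2\rho_*^2\Big)=\mu_*-\frac g2\int\rho_*^2\lesssim s^2 .
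$$

Put $\delta=c_0\Omega/s^2$, with a small constant $c_0$, and

$$
f_0^2=\rho_*\min\Big(1,\frac{g\rho_*}{\delta\mu_*}\Big),\qquad u_0=\frac{\vartheta}{\max(|\vartheta|,\sqrt\delta)} .
$$

On the support of $\rho_*$ we have $|\nabla W|\lesssim s$. Hence

$$
|\nabla f_0|^2\lesssim\frac{\mu_*}{gs^2\max(1-W/\mu_*,\delta)},\qquad \int|\nabla f_0|^2\lesssim s^{-2}\ln(1/\delta)\lesssim G .
$$

Also $1-\int f_0^2\lesssim\delta$.

Since $|Du_0|\le|D\vartheta|/\max(|\vartheta|,\sqrt\delta)$, the cell average of $|Du_0|^2$ is $O(\Omega\ln(1/\delta))$. The cell average of $1-|u_0|^2$ is $O(\delta)$. Averaging over the magnetic translates of $u_0$, we find one translate with

$$
\|D(f_0u_0)\|^2\lesssim G,\qquad 0\le1-\|f_0u_0\|^2\lesssim\delta .
$$

The constant in the second bound does not depend on $c_0$, so we can fix $c_0$ to make the mass at least $\frac12$. Because $|f_0u_0|^2\le\rho_*$, normalization gives

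$$
E_{\min}\le(1+C\delta)(E_*+CG)\le E_*+C'G .
$$

For an admissible state it follows that

$$
\tfrac12\|D\phi\|^2+\int e_{\mu_*}=E[\phi]-E_*\lesssim G .
$$

In particular $g\|\rho-\rho_*\|^2\lesssim G$. Since $\mu=E[\phi]+\frac g2\int\rho^2$, we obtain $|\mu-\mu_*|\lesssim s\sqrt G$. Thus $\mu\asymp s^2$ if $s_0$ is large.

Finally, $I(\nu)=\int e_\nu$ satisfies $I'(\mu_*)=0$, and $I''(\nu)=|\{W<\nu\}|/g\lesssim s^{-2}$ between $\mu_*$ and $\mu$. So $I(\mu)\lesssim G$.

(b) By (4), $1-\Omega^2=s^2/R^2$ is small. Hence $\Omega\ge\frac12$ and $G\asymp s^2$. Take the trial state $\chi(x/R)\chi(y/R)\,\vartheta\,e^{-\lambda z^2/2}$, with a fixed real bump function $\chi$. Its squared norm is of order $R^2$. After normalization, its energy exceeds $\mu_0$ by at most

$$
C(R^{-2}+s^2+gR^{-2})\lesssim s^2,
$$

where we used $g\ge1$. The claims follow from $h\ge\mu_0$ and $\mu=E[\phi]+\frac g2\int\rho^2$. ∎

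### 3.4 The Thomas–Fermi regime

Let $s\ge s_0$. We displace the vortices while leaving the coarse-grained density in place. A divergence-free displacement then costs only shear energy. We pair it with a second shear, a density change or a compression of the vortex array, and these give $\varpi_1$, $\varpi_2$ and $\varpi_3$ respectively.

**Columns.** In the spirit of [18], write $\phi=fu$, where $gf^2=\mu F(W/\mu)$. Here $F\ge\frac14$ is a fixed smooth function, with $F(t)=1-t$ for $t\le\frac12$ and $F$ constant for $t\ge\frac34$. Then $f^2\asymp s^2/g$ everywhere and $|\nabla f|\lesssim f/s$. Lemma 2(a) and (5) give

$$
\int\big(f^2|Du|^2+G\rho+e_\mu\big)\lesssim G. \tag{6}
$$

On the half-plane $x>0$ use the coordinates $\tau=U/\mu$ and $\eta=y/R$. Consider the rectangle $\frac1{32}\le\tau\le\frac1{16}$, $0\le\eta\le\eta_0$. For a small constant $\eta_0$ we have $x\asymp R$ there. The map $(x/R,y/R)\mapsto(\tau,\eta)$ and its inverse then have uniformly bounded derivatives.

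Divide the rectangle into $n\times n$ equal cells, with $n=\lceil4\sqrt q\,\rceil$, and put $m_0=n^{-2}$. Each cell has area $\asymp k^{-2}$ in the $(x,y)$-plane and is the base of an infinite vertical column. At least half of the columns contribute $O(Gm_0)$ to (6). We keep these, and there are at least $8q$ of them.

Let $j=\operatorname{Im}\bar\phi D\phi=f^2\operatorname{Im}\bar uDu$. In each retained column $\mathcal C$,

$$
\int_{\mathcal C}\rho\lesssim m_0,\qquad \int_{\mathcal C}|j|\lesssim m_0\sqrt G,\qquad g\int_{\mathcal C}\rho^2\lesssim m_0s^2,\qquad \int_{\mathcal C}|\rho-\rho_\mu|\lesssim\frac{m_0\sqrt G}{s}. \tag{7}
$$

For the last bound, apply Cauchy–Schwarz on $\mathcal C\cap\{W\le2\mu\}$, whose volume is $O(m_0g/s^2)$. On the rest of the column use $\mu\rho\le e_\mu$.

**Trial functions.** Let $(\tau',\eta')\in[0,1]^2$ be the rescaled coordinates of a cell. Fix a real nonzero $\chi\in C_c^\infty(0,1)$, and put

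$$
\psi=\chi(\tau')\chi(\eta'),\qquad \tilde\psi=\chi(\tau')\chi'(\eta').
$$

Vortex lines reach the top and bottom of the cloud, and a horizontal displacement would move that surface at a large cost in energy. We therefore extend each planar field $Y_\perp$ supported in the cell to $Y=(Y_\perp,Y_3)$, with

$$
Y_3=-\zeta(z)\,\frac{Y_\perp\cdot\nabla U}{\lambda^2z}.
$$

Here $\zeta$ is a smooth cutoff on the scale $s$. It equals $0$ where $\frac12\lambda^2z^2\le\mu/16$ and $1$ where $\frac12\lambda^2z^2\ge\mu/8$. Since $U\le\mu/16$ in the column,

$$
Y\cdot\nabla W=0\quad\text{wherever }W\ge\mu/4. \tag{8}
$$

For a real function $S(x,y)$ supported in the cell, define

$$
w[Y_\perp,S]=f\,(Y\cdot D+iS)u .
$$

With $\nabla^\perp=(-\partial_y,\partial_x)$, our trial functions are

$$
a=w[\nabla^\perp\psi,2\Omega\psi],\qquad b_1=w[\nabla^\perp\tilde\psi,2\Omega\tilde\psi],\qquad b_2=\psi\phi,\qquad b_3=w[\nabla\psi,0].
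$$

Say that a coefficient has *size* $\gamma$ if, in the column, it and its derivatives in the variables $(kx,ky,z/s)$ are $O(\gamma)$. For the three fields above, $Y_\perp$ has size $k$ and $Y_3$ has size $ks/R$. Because $s\le R$ and $kR\ge1$, every $\partial_iY_l$ has size $k^2$, and the operator $Y\cdot\nabla$ multiplies sizes by $k^2$. Both $f^2$ and $f\nabla^2f/G$ have size $s^2/g$, by (5).

**Lemma 3.** *In each retained column,*

$$
Q(a),\,Q(b_1)\lesssim Gk^4m_0,\qquad Q(b_2)\lesssim s^2m_0,\qquad Q(b_3)\lesssim\Omega^2k^2m_0 .
$$

*Proof.* The equation for $\phi$ and (1) give

$$
Q(b_2)=\frac12\int|\nabla\psi|^2\rho+2g\int\psi^2\rho^2,
$$

so the bound for $b_2$ follows from (7) and $k\le s$.

For the other three functions, put $\mathcal S=Y\cdot D+iS$, $u_t=e^{t\mathcal S}u$ and $\phi_t=fu_t$. Thus $u_t$ is $u\circ\Phi_t$ times a phase, where $\Phi_t$ is the flow of $Y$. Since $\phi$ is a critical point of $E-\mu\|\cdot\|^2$, the number $2Q(w[Y_\perp,S])$ is the second derivative at $t=0$ of

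$$
E[\phi_t]-\mu\|\phi_t\|^2=\frac12\int\big(f^2|Du_t|^2-f\nabla^2f\,|u_t|^2\big)+\int e_\mu[\phi_t]-\frac g2\int\rho_\mu^2. \tag{9}
$$

Consider first the potential term. We have

$$
\frac{e_\mu[\phi_t]}{f^4}=\frac g2\Big(|u_t|^2-\frac{\rho_\mu}{f^2}\Big)^2+\frac{(W-\mu)_+}{f^2}|u_t|^2 .
$$

The functions $\rho_\mu/f^2$ and $(W-\mu)_+/f^2$ depend only on $W$ and are constant for $W\le\mu/2$. By (8), both are invariant under $\Phi_t$. Hence $e_\mu[\phi_t]/f^4=(e_\mu/f^4)\circ\Phi_t$. The second derivative of $\int e_\mu[\phi_t]$ is therefore

$$
\int\frac{e_\mu}{f^4}\,\nabla\cdot\big(Y\,\nabla\cdot(f^4Y)\big)=O(k^4Gm_0).
$$

Next write the first integral in (9) as $\int v^*\mathsf Mv$, where $v=(Du_t,\sqrt G\,u_t)\in\mathbb C^4$ and $\mathsf M$ has size $s^2/g$. We have

$$
[D_i,\mathcal S]=\sum_l(\partial_iY_l)D_l+iB_i,\qquad B=\nabla S+2\Omega(-Y_2,Y_1,0).
$$

Thus $\partial_tv=\mathcal Sv+\mathsf Nv$, where the nonzero entries of $\mathsf N$ are $\partial_iY_l$ and $iB_i/\sqrt G$.

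For $a$ and $b_1$ the vector $B$ vanishes identically, so $\mathsf N$ has size $\gamma=k^2$. For $b_3$ it has size $\gamma=\Omega k/\sqrt G$, which dominates $k^2$ by (4).

Integration by parts shows that differentiating $\int v^*\mathsf Mv$ in $t$ replaces $\mathsf M$ by

$$
\mathsf N^*\mathsf M+\mathsf M\mathsf N-\sum_l\partial_l(Y_l\mathsf M).
$$

This operation multiplies the size by $\gamma$, and its result is supported in the column. The second derivative is therefore at most $C\gamma^2\int_{\mathcal C}f^2|v|^2\lesssim\gamma^2Gm_0$. ∎

**Lemma 4.** *Put $\varepsilon=k\sqrt G/\Omega+\sqrt G/s$. There is a constant $c_1>0$ such that, if $\varepsilon\le c_1$,*

$$
\sigma(b_2,a)\gtrsim\Omega m_0,\qquad \sigma(b_3,a)\gtrsim\Omega k^2m_0 .
$$

*If also $kR\varepsilon\le c_1$, then $\sigma(b_1,a)\gtrsim\Omega km_0/R$.*

*Proof.* By (7),

$$
\sigma(b_2,a)=\int\psi\,Y\cdot j+2\Omega\int\psi^2\rho=2\Omega\int\psi^2\rho_\mu+O(\Omega m_0\varepsilon).
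$$

Since $\int\psi^2\rho_\mu\asymp m_0$, this proves the first bound.

For the others, let $w=w[Y_\perp,S]$ and $w'=w[Y'_\perp,S']$, and put $J=\operatorname{Im}\bar uDu$. We use the identity

$$
2\operatorname{Im}\big(\overline{D_iu}\,D_lu\big)=\partial_iJ_l-\partial_lJ_i+2\Omega\,\epsilon_{il3}|u|^2 .
$$

It gives

$$
\sigma(w,w')=\Omega\int\rho\,(Y\times Y')_3+\frac12\sum_{i,l}\int f^2Y_iY'_l(\partial_iJ_l-\partial_lJ_i)+\frac12\int f^2(S'Y-SY')\cdot\nabla|u|^2 .
$$

After an integration by parts, the second term is $O(k^3\int_{\mathcal C}|j|)$. In the third term we may replace $|u|^2$ by $|u|^2-\rho_\mu/f^2$, by (8). An integration by parts then bounds it by $C\Omega k^2\int_{\mathcal C}|\rho-\rho_\mu|$. Using (7), we obtain

$$
\sigma(w,w')=\Omega\int\rho_\mu\,(Y\times Y')_3+O(\Omega k^2m_0\varepsilon). \tag{10}
$$

For the pair $(b_3,a)$, the integral in (10) is $\int\rho_\mu|\nabla\psi|^2\asymp k^2m_0$. This proves the second bound.

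For the pair $(b_1,a)$, introduce the column density $\bar\rho(\tau)=\int\rho_\mu\,dz$. It is proportional to $(1-\tau)^{3/2}$, and $-\bar\rho'\asymp R^{-2}$ on the rectangle. The integral in (10) is

$$
\int\bar\rho\,(\tilde\psi_\tau\psi_\eta-\tilde\psi_\eta\psi_\tau)\,d\tau\,d\eta=-\int\bar\rho'\,\tilde\psi\,\psi_\eta\,d\tau\,d\eta\asymp\frac{nm_0}{R^2}\asymp\frac{km_0}{R},
$$

because $\psi_\eta=(n/\eta_0)\tilde\psi$. This dominates the error in (10) when $kR\varepsilon$ is small. ∎

The last calculation is the source of the slow branch. Two shear deformations are canonically conjugate because the column density is not uniform.

**Proof of the Theorem for $s\ge s_0$.** By (4) and (5), $\varepsilon\le c_1$ when $s_0$ is large and $c$ is small. Trial functions in different columns have disjoint supports, so both $Q$ and $\sigma$ add over the columns. Apply Lemma 1 to linear combinations over $8q$ retained columns.

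The pairs $(b_2,a)$ and $(b_3,a)$ give

$$
\omega_q\lesssim\frac{\sqrt{Gk^4\,s^2}}{\Omega}=\varpi_2,\qquad \omega_q\lesssim\frac{\sqrt{Gk^4\,\Omega^2k^2}}{\Omega k^2}=\varpi_3 .
$$

If $kR\varepsilon\le c_1$, the pair $(b_1,a)$ gives

$$
\omega_q\lesssim\frac{Gk^4}{\Omega k/R}=\varpi_1 .
$$

Otherwise, the identity $kR\varepsilon=\varpi_1/\varpi_3+\varpi_1/\varpi_2$ shows that $\min(\varpi_2,\varpi_3)\le2\varpi_1/c_1$. In both cases (3) holds. ∎

### 3.5 The lowest Landau level regime

Let $s\le s_0$. By Lemma 2(b) and (4), each $\varpi_i$ is at least a constant times $s^2k^2$. It suffices to prove $\omega_q\lesssim s^2k^2$. The vortex cores now fill the cloud, and we build the trial functions from magnetic translations.

**Lemma 5.** $\|D_\perp\phi\|_4+\|D_\perp^2\phi\|_4\lesssim\|\phi\|_4$.

*Proof.* The identity

$$
\tfrac14\nabla^2\rho=\tfrac12|D\phi|^2+(W+g\rho-\mu)\rho,
$$

evaluated at a maximum of $\rho$, gives $g\rho\le\mu\lesssim1$.

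Let $\mathbb B_1\subset\dots\subset\mathbb B_4$ be concentric balls of radii $1,\dots,4$. For a real cutoff $\zeta$,

$$
\langle\zeta w,h\zeta w\rangle=\operatorname{Re}\langle\zeta^2w,hw\rangle+\tfrac12\|w\nabla\zeta\|^2 .
$$

Together with $W\ge0$ and the diamagnetic and Sobolev inequalities, this gives

$$
\|Dw\|_{L^2(\mathbb B_r)}+\|\sqrt Ww\|_{L^2(\mathbb B_r)}+\|w\|_{L^4(\mathbb B_r)}\lesssim\|w\|_{L^2(\mathbb B_{r+1})}+\|hw\|_{L^2(\mathbb B_{r+1})} \tag{11}
$$

for $r=1,2,3$, uniformly in the centre.

Differentiate $h\phi=(\mu-g\rho)\phi$ horizontally, and use $|\nabla U|\lesssim\sqrt W$ and $g\rho\lesssim1$. We find

$$
|h\phi|\lesssim|\phi|,\qquad |hD_\perp\phi|\lesssim|D_\perp\phi|+\sqrt W|\phi|,
$$

$$
|hD_\perp^2\phi|\lesssim|D_\perp^2\phi|+\sqrt W|D_\perp\phi|+|\phi|+\sqrt g\,|D_\perp\phi|^2 .
$$

Apply (11) in turn to $\phi$, $D_\perp\phi$ and $D_\perp^2\phi$, with $r=3,2,1$. In the last step, the quadratic term is controlled by

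$$
\sqrt g\,\|D_\perp\phi\|_{L^4(\mathbb B_2)}^2\lesssim\sqrt g\,\|\phi\|_{L^2(\mathbb B_4)}^2\lesssim\|\phi\|_{L^2(\mathbb B_4)} .
$$

The $L^4(\mathbb B_1)$ norms of $D_\perp\phi$ and $D_\perp^2\phi$ are therefore $O(\|\phi\|_{L^4(\mathbb B_4)})$. Take fourth powers and integrate over the centre. ∎

**Trial functions.** For a horizontal vector $p$, let

$$
\phi_p(\mathbf r)=e^{ip\cdot A(\mathbf r)}\phi(\mathbf r+p)=e^{2ip\cdot A}e^{p\cdot D}\phi .
$$

The map $\phi\mapsto\phi_p$ is unitary and commutes with $D$, and its inverse is the map for $-p$. Put

$$
w_p^+=\frac{\phi_p+\phi_{-p}}2,\qquad w_p^-=\frac{\phi_p-\phi_{-p}}{2i}.
$$

The numbers $\langle\phi,w_p^\pm\rangle$ are real. By stability, $Q(iw)\ge0$ for every real linear combination $w$ of such functions.

The mean of the two expectations $\langle\phi_{\pm p},h\phi_{\pm p}\rangle$ is $\langle\phi,h\phi\rangle+U(p)$. Write $\rho_\pm=|\phi_{\pm p}|^2$. Then (1) and $\langle\phi,(h-\mu)\phi\rangle=-g\int\rho^2$ give

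$$
\begin{aligned}
Q(iw_p^+)+Q(iw_p^-)&=U(p)+g\int\big[\rho(\rho_++\rho_-)-\rho^2-\operatorname{Re}(\bar\phi^2\phi_p\phi_{-p})\big]\\
&=U(p)+\frac g2\|\phi_p\phi_{-p}-\phi^2\|^2-\frac g4\|\rho_++\rho_--2\rho\|^2 .
\end{aligned} \tag{12}
$$

The product $(e^{tp\cdot D}\phi)(e^{-tp\cdot D}\phi)$ is even in $t$ and equals $\phi_p\phi_{-p}$ at $t=1$. The operators $e^{tp\cdot D}$ are isometries of $L^4$. Taylor's formula and Lemma 5 therefore give

$$
\|\phi_p\phi_{-p}-\phi^2\|\lesssim|p|^2\|\phi\|_4^2 .
$$

Suppose that $|p|\lesssim k$. Then $U(p)\lesssim s^2k^2/R^2\le s^2k^4$, so (12) and Lemma 2(b) imply

$$
0\le Q(iw_p^+)\lesssim s^2k^4. \tag{13}
$$

Since $\mu\ge\mu_0$, the form $Q$ is bounded above by the nonnegative form

$$
Q_+(w)=\langle w,(h-\mu_0)w\rangle+3g\int\rho|w|^2 .
$$

By the parallelogram law, Hölder's inequality and Lemma 2(b),

$$
Q_+(w_p^+)\le\langle\phi,(h-\mu_0)\phi\rangle+U(p)+3g\|\phi\|_4^4\lesssim s^2. \tag{14}
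$$

Finally,

$$
\|w_p^+-\cos(2p\cdot A)\phi\|\le|p|\,\|D\phi\|\lesssim k. \tag{15}
$$

**Proof of the Theorem for $s\le s_0$.** Lemma 2(b) gives $\int z^2\rho\lesssim1$. Choose a constant $z_0$ such that $\varrho(x,y)=\int_{|z|\le z_0}\rho\,dz$ has mass at least $\frac12$. Then

$$
\int\varrho^2\le2z_0\|\phi\|_4^4\lesssim s^2/g\le R^{-2}.
$$

By Plancherel's theorem, $\hat\varrho(p)=\int\varrho\,e^{2ip\cdot A}$ satisfies $\int|\hat\varrho|^2\,dp\lesssim R^{-2}$.

Let $n=8q$. Choose $p_1,\dots,p_n$ independently and uniformly in the disc of radius $K\sqrt n/R$. The Gram matrix of the functions $\cos(2p_i\cdot A)$ with weight $\varrho$ is

$$
\Gamma_{il}=\tfrac12\operatorname{Re}\big[\hat\varrho(p_i-p_l)+\hat\varrho(p_i+p_l)\big].
$$

Each of the random vectors $p_i\pm p_l$ ($i\ne l$) and $2p_i$ has probability density $O(R^2/(K^2n))$. The expected squared Hilbert–Schmidt norm of $\Gamma-\frac12\hat\varrho(0)\mathbb 1$ is thus $O(n/K^2)$.

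Fix the constant $K$, and then the points, so that this squared norm is at most $n/512$. At most $n/8$ eigenvalues of $\Gamma$ then differ from $\frac12\hat\varrho(0)\ge\frac14$ by more than $\frac18$. On a subspace of $\mathbb R^n$ of codimension at most $n/8$, we therefore have

$$
\Big\|\sum_it_i\cos(2p_i\cdot A)\phi\Big\|^2\ge\frac18|\mathbf t|^2 .
$$

Put $b(\mathbf t)=\sum_it_iw_{p_i}^+$ and $a(\mathbf t)=ib(\mathbf t)$. A nonnegative quadratic form on $\mathbb R^n$ with diagonal entries at most $\alpha$ has trace at most $n\alpha$. It is therefore bounded by $8\alpha|\mathbf t|^2$ on a subspace of codimension at most $n/8$. Apply this to the three forms

$$
Q(a(\mathbf t)),\qquad Q_+(b(\mathbf t)),\qquad \Big\|b(\mathbf t)-\sum_it_i\cos(2p_i\cdot A)\phi\Big\|^2,
$$

whose diagonal entries are bounded by (13), (14) and (15).

The four subspaces intersect in dimension at least $4q$. Since $k$ is small by (4), on their intersection

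$$
Q(a(\mathbf t))\lesssim s^2k^4|\mathbf t|^2,\qquad Q(b(\mathbf t))\lesssim s^2|\mathbf t|^2,\qquad \sigma(b(\mathbf t),a(\mathbf t))=\|b(\mathbf t)\|^2\ge\tfrac1{32}|\mathbf t|^2 .
$$

Lemma 1 gives $\omega_q\lesssim s^2k^2$, which completes the proof of the Theorem. ∎

## 4. Conclusions

The two exact zero modes of a rotating condensate are the bottom of a growing family of slow modes. At fixed rotation and strong coupling, every ground state has at least of order $N_v^{1/3}(\ln N_v)^{-2/3}$ modes below any fixed fraction of the hydrodynamic Tkachenko frequency. Near the centrifugal limit, a fixed fraction of $N_v$ modes obey $\omega_q\lesssim q(1-\Omega)$.

These statements also bear on the question of robustness raised in [3]. An elliptical trap can lift the Nambu–Goldstone mode. In a large Thomas–Fermi cloud of bounded aspect ratio, it cannot raise any fixed number of modes above order $R^{-2}\ln R$.

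The Theorem gives upper bounds only. Its constants have not been computed, so it makes no numerical prediction for the seven-vortex array. Comparison with [9, 12] suggests that the logarithm in $G$ comes from our trial functions, which shear the vortex cores together with the array. Removing it remains open, as does a lower bound on $\omega_3$.

The trial functions also suggest an experiment. A weak non-axisymmetric shear could be imprinted on a large Thomas–Fermi array at fixed density and imaged as in [8]. It should remain almost unchanged in the rotating frame over many periods of the axisymmetric Tkachenko mode, in elliptical as well as round traps.
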